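\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{setting}{Setting}

\title{Optimal rates in the limit theorem for empirical spectral projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
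We show that the rescaled squared Hilbert--Schmidt error of an empirical spectral projector approaches its limit law at rate $1/n$ in the uniform metric. Earlier non-asymptotic bounds were of order $n^{-1/2}$ at best. We require eight moments of the Karhunen--Lo\`eve coefficients and a limit with sufficiently many chi-square components, but no independence of the coefficients and no Cram\'er condition. For single projectors under polynomial or exponential eigenvalue decay, the worst-case error is, up to constants, the squared relative rank divided by $n$. We also obtain the rate $n^{-1/2}$ for a multiplier bootstrap. The main tool is a theorem of Bentkus--G\"otze type for degenerate statistics with cubic and quartic terms.
\end{abstract}

\section{Introduction}

Consider a centered random element $X$ of a separable Hilbert space $\mathcal H$ whose covariance operator $\Sigma$ has eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$ and eigenvectors $u_1,u_2,\dots$. Principal component analysis estimates $P_\J=\sum_{j\in\J}u_j\otimes u_j$ by the corresponding projector $\hat P_\J$ of $\hat\Sigma=n^{-1}\sum_{i\le n}X_i\otimes X_i$, where the $X_i$ are independent copies of $X$. The error $n\|\hat P_\J-P_\J\|_2^2$ converges in law to the squared norm of a Gaussian operator $L_\J Z$, see \cite{DPR}. For inference one needs to know how
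\[
\UU_n=\sup_{x\in\mathbb R}\Big|\P\big(n\|\hat P_\J-P_\J\|_2^2\le x\big)-\P\big(\|L_\J Z\|_2^2\le x\big)\Big|
\]
depends on $n$, $\J$ and the spectrum.

For Gaussian data, Koltchinskii and Lounici \cite{KL} proved a normal approximation, and Naumov, Spokoiny and Ulyanov \cite{NSU} a bootstrap approximation. The work closest to ours is that of Jirak and Wahl \cite{JW}, who replaced Gaussianity by moment conditions and expressed their bounds through the relative rank of \cite{JW20,JW23}. To our knowledge, their Theorem 2 is the best available estimate of $\UU_n$. Its proof linearizes $\hat P_\J$ and bounds the remainder in absolute value, which costs a multiple of $n^{-1/2}(\log n)^{3/2}$.

More is known for exactly quadratic statistics. Bentkus and G\"otze \cite{BG97,BG99} obtained the rate $1/n$ for quadratic forms and for $U$-statistics of degree two; see also \cite{GZ}. Recently, Naumov, Samsonov, Spokoiny and Ulyanov \cite{NSSU} proved a bound for centered balls of order effective rank over $n$. They name spectral projectors as a possible application and note that the nonlinear remainder would need separate control. With terms of higher degree present, G\"otze \cite{G84} obtained errors $n^{-1+\epsilon}$ for a fixed smooth functional with a non-degenerate second derivative, and Liu et al.\ \cite{LLSSX} obtained $n^{-1/2}$ for degenerate $U$-statistics with three moments and spectral rank at least three.

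Our purpose is to determine the true order of $\UU_n$. The cubic term in the expansion of $n\|\hat P_\J-P_\J\|_2^2$ has size $n^{-1/2}$, but it is odd, and we show that it moves the distribution function only by $O(1/n)$. The argument has three parts.
\begin{itemize}
\item \textit{An entrywise perturbation series.} We expand to fourth order in a weighted norm. The coefficients are controlled by the relative rank, with no factor $|\J|$.
\item \textit{Blocking.} Grouping the observations turns the dependence on the spectrum into a smaller effective sample size.
\item \textit{A $1/N$ bound for nearly quadratic statistics.} For discrete data, the characteristic function may have peaks at frequencies of order $N$. The multiplicative inequality of \cite{BG97} controls such peaks, but only for quadratic phases. We apply it conditionally on two small blocks, one to locate the peaks and one to sum their heights. The contribution of each peak is then bounded by anti-concentration.
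\end{itemize}

Two examples show the outcome. Take the supremum over all laws with covariance $\Sigma$ whose Karhunen--Lo\`eve coefficients have bounded eighth moments and satisfy the non-degeneracy condition of \cite{JW}. If $\lambda_j=j^{-\mathfrak a}$ and $\J=\{J\}$, then
\[
\sup\UU_n\asymp\frac{(J\log J)^2}{n}\qquad\text{for } n\ge C(J\log J)^2,
\]
whereas \cite{JW} gives the upper bound $n^{-1/2}J(\log J\log n)^{3/2}$. If $\lambda_j=e^{-\mathfrak aj}$ and $\J=\{1,\dots,J\}$, then
\[
\sup\UU_n\asymp\frac{J^2}{n}\qquad\text{for } n\ge CJ^2,
\]
whereas \cite{JW} gives $n^{-1/2}J^3(\log n)^{3/2}$. Both of these earlier bounds also use a cumulant condition that we do not need.

Section \ref{s:prelim} collects the tools. The upper and lower bounds are stated in Section \ref{s:main}, and the bootstrap bound in Section \ref{s:boot}. Section \ref{s:models} treats specific models, and Section \ref{s:proofs} contains the proofs.

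\section{Preliminaries}\label{s:prelim}

\subsection{Basic notation}
The symbols $\lesssim$, $\asymp$, $O(\cdot)$, $c$ and $C$ involve constants that depend only on the constants in the hypotheses of the statement at hand. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $\|\cdot\|_{L^q}$ for norms of random variables, and $\UU(\cdot,\cdot)$ for the uniform distance between distribution functions. A homogeneous polynomial is identified with its symmetric multilinear map and carries the norm of that map. A function of independent variables is \emph{canonical} if integrating out any one of them gives zero.

Fix $s=20000$; we have not tried to reduce this number. For a self-adjoint Hilbert--Schmidt operator $\Psi$ with eigenvalues $|\psi_1|\ge|\psi_2|\ge\dots$, put
\[
\tail(\Psi)=\Big(\sum_{i>s}\psi_i^2\Big)^{1/2}.
\]
This is the Hilbert--Schmidt distance to the operators of rank at most $s$, so it is $1$-Lipschitz.

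\subsection{Tools from perturbation theory}\label{s:pert}
We may assume that $(u_l)$ is a basis of $\mathcal H$. Let $\J$ be a finite interval of indices with nonempty complement, and suppose that $\lambda_j\ne\lambda_k$ for $j\in\J$, $k\notin\J$. Let $d_l$ be the distance from $\lambda_l$ to the eigenvalues on the other side of the partition $(\J,\J^c)$. Define
\[
\theta_l=\frac{\lambda_l}{d_l},\qquad \rr=\sum_l\theta_l,\qquad \sss=\Big(\sum_l\theta_l^2\Big)^{1/2},\qquad
a_{kj}=\frac{\sqrt{\lambda_j\lambda_k}}{\lambda_j-\lambda_k},\qquad A=\sum_{k,j}a_{kj}^2 .
\]
Whenever $a_{kj}$ appears, $j\in\J$ and $k\notin\J$. The number $\rr$ is the relative rank of \cite{JW20}. It is at most the quantity $\rr_\J$ of \cite{JW}, with equality for singletons. We have $1\le\sss\le\rr$ and $a_{kj}^2\le\theta_j\theta_k$, hence $A\le\rr^2$.

Let $w_l=\theta_l/\rr+A^{-1}\sum a_{kj}^2$, where the sum is over the pairs $(k,j)$ containing $l$. Then $\sum_lw_l=3$. Let $\BB$ be the space of symmetric arrays $x=(x_{lm})$ with finite norm
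\[
|x|=\Big(\frac1A\sum_{k,j}a_{kj}^2x_{kj}^2\Big)^{1/2}+\Big(\sum_{l,m}w_lw_mx_{lm}^4\Big)^{1/4}.
\]
It embeds in $\ell^2\oplus\ell^4$, so it has type $2$ with an absolute constant. Define operators from the range of $P_\J$ to its orthogonal complement by
\[
V_1(x)_{kj}=a_{kj}x_{kj},\qquad V_2(x)_{kj}=a_{kj}\sum_lc_{kjl}x_{kl}x_{lj},\qquad
c_{kjl}=\begin{cases}\lambda_l/(\lambda_j-\lambda_l),&l\notin\J,\\ \lambda_l/(\lambda_k-\lambda_l),&l\in\J.\end{cases}
\]
Note that $|c_{kjl}|\le\theta_l$. Put $Lx=V_1(x)+V_1(x)^*$, so that $\|Lx\|_2^2\le2A|x|^2$.

\begin{prop}\label{p:pert}
There are homogeneous polynomials $P^{(2)}$, $F_3=4\langle V_1,V_2\rangle$ and $F_4$ on $\BB$, of degrees $2,3,4$ and with norms $O(A^{1/2}\rr)$, $O(A\rr)$, $O(A\rr^2)$, such that the following holds. Let $E=\hat\Sigma-\Sigma$ be any compact self-adjoint perturbation, and put $x_{lm}=\langle u_l,Eu_m\rangle/\sqrt{\lambda_l\lambda_m}$. If $\rr|x|\le c$, then
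\begin{align}
\|\hat P_\J-P_\J-Lx-P^{(2)}(x)\|_2&\lesssim A^{1/2}\rr^2|x|^3,\label{e:exp1}\\
\big|\|\hat P_\J-P_\J\|_2^2-\|Lx\|_2^2-F_3(x)-F_4(x)\big|&\lesssim A\rr^3|x|^5.\label{e:exp2}
\end{align}
All constants are absolute.
\end{prop}

\subsection{Tools from probability}\label{s:prob}
In this subsection constants depend only on $M\ge1$. For a covariance operator $\Psi$, let $G_\Psi$ be a centered Gaussian vector with that covariance. Put $W_\Psi=\|G_\Psi\|^2-\tr\Psi$ and $\varphi_\Psi(t)=\E e^{\ii tW_\Psi}$. We call $\Psi$ \emph{regular} if $\|\Psi\|_2\le M$ and $\tail(\Psi)\ge1/M$.

\begin{lemma}\label{l:gauss}
If $\Psi$ is regular, then $|\varphi_\Psi(t)|\lesssim(1+|t|)^{-s/2}$, so $W_\Psi$ has a density bounded by a constant. If $\Psi'$ is also regular, then
\[
\UU(\|G_\Psi\|^2,\|G_{\Psi'}\|^2)\lesssim|\tr(\Psi-\Psi')|+\|\Psi-\Psi'\|_2 .
\]
\end{lemma}

\begin{setting}\label{set}
Let $\xi_0,\dots,\xi_N$ be independent random elements of Polish spaces, with $\xi_1,\dots,\xi_N$ identically distributed. Let $Y_i=Y_i(\xi_i)$ be centered vectors in a Hilbert space with covariance $c_i\Psi$, where $\Psi$ is regular, $c_0\le c_1=\dots=c_N$ and $\sum c_i=1$. Let
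\[
W=\sum_{i<j}H_{ij}+\sum_{1\le|\alpha|\le4}W_\alpha,\qquad H_{ij}=2\langle Y_i,Y_j\rangle,
\]
where $W_\alpha$ is a canonical function of $(\xi_i)_{i\in\alpha}$, $\alpha\subset\{0,\dots,N\}$. Suppose that permuting $\xi_1,\dots,\xi_N$ permutes the $Y_i$ and the $W_\alpha$ accordingly, that $\|H_{ij}\|_{L^4}\le M/N$, and that the following upper bounds hold:
\[
\begin{array}{c|cccc}
|\alpha|&1&2&3&4\\\hline
\|W_\alpha\|_{L^2}/M&N^{-1}&N^{-2}&N^{-2}&N^{-3}\\
\|W_\alpha\|_{L^4}/M&N^{-1/2}&N^{-3/2}&N^{-2}&N^{-3}
\end{array}
\]
\end{setting}

Later the $\xi_i$ will be blocks of observations, with $\xi_0$ an incomplete block. The next result is the core of the paper.

\begin{prop}\label{p:core}
In Setting \ref{set}, we have $\UU(W,W_\Psi)\lesssim1/N$. Moreover, $|\E e^{\ii tW}-\varphi_\Psi(t)|\lesssim t^2/N$ for all $t$.
\end{prop}

We use it through the following consequence.

\begin{prop}\label{p:poly}
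Let $x_1,\dots,x_n$ be i.i.d.\ centered elements of a separable Banach space with type $2$ constant at most $M$. Assume $\E|x_1|^p\le M$ for some $p\in(2,4]$, and put $S=n^{-1/2}\sum x_i$. Let $\kappa\ge1$, and let $\mathcal L$ be a linear map into a Hilbert space such that $\|\mathcal L\|^2\le M\kappa$ and $\mathcal Lx_1$ has regular covariance $\Psi$. Let $F$ be a cubic form, and let $D$ be a sum of forms of degree at most four whose norms add up to $\|D\|$. Suppose that
\[
\kappa^2n^{1-p/2}+\frac{\|F\|^2}{\kappa}+\|F(x_1,x_2,x_3)\|_{L^2}^2+\big\|\E[F(x_1,x_1,x_2)\mid x_2]\big\|_{L^2}^2+\|D\|\le M\Delta .
\]
Then $T=\|\mathcal LS\|^2+F(S)+D(S)$ satisfies
\[
\UU(T,\|G_\Psi\|^2)\lesssim\Delta,\qquad\text{and}\qquad\P(|S|>\Delta^{-1/20})\lesssim\Delta .
\]
If also $\kappa|x_1|^2\le Mn$ almost surely and $\Delta\le c$, then $|\E e^{\ii t(T-\E T)}-\varphi_\Psi(t)|\lesssim\Delta t^2$ for all $t$.
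\end{prop}

\section{Quantitative limit theorems}\label{s:main}

\subsection{Assumptions and main quantities}
Let $\E\|X\|^2<\infty$. The Karhunen--Lo\`eve coefficients $\eta_l=\lambda_l^{-1/2}\langle X,u_l\rangle$ are orthonormal in $L^2$.

\begin{ass}\label{a:mom}
For some $p\in(2,4]$, we have $\E|\eta_l|^{2p}\le C_\eta$ for all $l$.
\end{ass}

This is the moment condition of \cite{JW}; if it holds with a larger $p$, we use it with $p=4$. Let $x_i$ be the array $(\eta_l\eta_m-\delta_{lm})$ formed from $X_i$. Since $|(\eta_l\eta_m)|\le2(\sum w_l\eta_l^4)^{1/2}$, Minkowski's inequality gives $\E|x_1|^p\lesssim1$.

Let $\Psi_\J$ be the covariance operator of $Lx_1$. The limit $L_\J Z$ is the centered Gaussian operator with this covariance. Put
\[
B=\|\Psi_\J\|_2,\qquad\kappa=1+A/B .
\]
We have $B\le\tr\Psi_\J\lesssim A$.

\begin{ass}\label{a:rank}
For some $c_\psi>0$, we have $\tail(\Psi_\J)\ge c_\psi B>0$.
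\end{ass}

Some condition of this kind is necessary for the rate $1/n$. If $\dim\mathcal H=2$, the $\eta_l$ are independent signs and $n$ is even, then $\hat\Sigma=\Sigma$ with probability of order $n^{-1/2}$. In our main examples, Assumption \ref{a:rank} follows from Assumption 2 of \cite{JW}, which reads
\begin{equation}\label{e:nondeg}
\E\eta_l^2\eta_m^2\ge c_\eta>0\qquad(l\ne m).
\end{equation}

\begin{lemma}\label{l:rank}
Let Assumption \ref{a:mom} hold with $p\ge3$, and assume \eqref{e:nondeg}. There is $m_0=m_0(C_\eta,c_\eta)$ such that $\tail(\Psi_\J)\ge c_\eta\min_{k\in\mathcal K}a_{kj}^2$ for every $j\in\J$ and every $\mathcal K\subset\J^c$ with $m_0$ elements.
\end{lemma}

\begin{proof}
The matrix $\Gamma=(\E\eta_j^2\eta_k\eta_l)_{k,l\in\mathcal K}$ has trace at least $c_\eta m_0$. Bessel's inequality in each row gives $\|\Gamma\|_2^2\lesssim m_0$. Its $s$ largest eigenvalues therefore add up to $O(\sqrt{m_0})$, and the next one is at least $c_\eta/2$ if $m_0$ is large. Finally, $(2a_{kj}a_{lj}\Gamma_{kl})$ is a compression of $\Psi_\J$.
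\end{proof}

\subsection{Main results}

\begin{thm}\label{t:upper}
Let Assumptions \ref{a:mom} and \ref{a:rank} hold with $p\in[3,4]$. Then, for all $n$,
\[
\UU_n\lesssim\frac{\kappa\rr^2+\kappa^2\sss^2}{n}+\frac{\kappa^2}{n^{p/2-1}},
\]
with a constant depending only on $C_\eta$ and $c_\psi$. For $p\in(2,3)$, the same holds with $\rr$ in place of $\sss$. In particular, $\UU_n\lesssim\kappa^2\rr^2/n$ if $p=4$.
\end{thm}

For $p=4$ and bounded $\kappa$, the bound is $\rr^2/n$. The next theorem shows that this order is attained for every spectrum of the corresponding type.

\begin{thm}\label{t:lower}
Let $\J=\{J\}$ or $\J=\{1,\dots,J\}$, and suppose that more than $s$ of the numbers $a_{kj}^2$ are at least $A/K_0$. There are $c,C>0$, depending only on $K_0$, and a centered $X$ with covariance $\Sigma$, such that
\[
c\,\frac{\rr^2}{n}\le\UU_n\le C\,\frac{\rr^2}{n}\qquad\text{for all }n\ge C\rr^2 .
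\]
Its coefficients satisfy $|\eta_l|\le\sqrt2$ and \eqref{e:nondeg} with $c_\eta=3/4$.
\end{thm}

These results have three limitations. Assumption \ref{a:rank} involves many more eigenvalues than the two or six used in \cite[Theorem 2]{JW}, so that theorem is not superseded in low dimensions. We do not claim that the dependence on $\kappa$ is optimal when $\kappa$ is large. Finally, Theorem \ref{t:lower} concerns the worst law in the class, and a particular law such as the Gaussian may have a better dependence on the spectrum.

\section{Bootstrap approximations}\label{s:boot}
We use the multiplier scheme of \cite{NSU}. Let $g_1,\dots,g_n$ be independent standard normal variables, independent of the sample. Let $\tilde P_\J$ be the spectral projector of $\tilde\Sigma=n^{-1}\sum(1+g_i)X_i\otimes X_i$, and write $\tilde\P$ for probability given the sample.

\begin{thm}\label{t:boot}
If Assumptions \ref{a:mom} and \ref{a:rank} hold with $p=4$, then
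\[
\E\sup_x\Big|\tilde\P\big(\|\tilde P_\J-\hat P_\J\|_2^2\le x\big)-\P\big(\|\hat P_\J-P_\J\|_2^2\le x\big)\Big|\lesssim\frac{\kappa\rr}{\sqrt n}.
\]
\end{thm}

Jirak and Wahl use slightly different multipliers and remark that their bounds carry over to this scheme. These bounds \cite[Theorems 4 and 5]{JW} hold with high probability and decay no faster than $n^{-1/8}$ and $n^{-1/5}$, respectively. The second one requires $p>6$ and a cumulant condition of order eight.

\section{Applications: Specific models}\label{s:models}
We assume \eqref{e:nondeg} and Assumption \ref{a:mom} with $p=4$. Constants may depend on the fixed parameters of each model. We say that $\Psi_\J$ is \emph{diagonal} if the products $\eta_j\eta_k$ with $j\in\J$, $k\notin\J$ are uncorrelated. Its eigenvalues are then $2a_{kj}^2\E\eta_j^2\eta_k^2\asymp a_{kj}^2$. The cumulant condition imposed in all examples of \cite{JW} implies this property.

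\subsection{Model I: Decaying eigenvalues}

\begin{corollary}\label{c:models}
Fix $C_\eta\ge16$ and $c_\eta\le3/4$, and take suprema over all laws with covariance $\Sigma$ that satisfy the two assumptions above.
\begin{enumerate}
\item[(i)] If $\lambda_l=l^{-\mathfrak a}$ with $\mathfrak a>1$, and $\J=\{J\}$ with $J\ge2$, then $\sup\UU_n\asymp(J\log J)^2/n$.
\item[(ii)] If $\lambda_l=e^{-\mathfrak al}$ with $\mathfrak a>0$, and $\J=\{J\}$ or $\{1,\dots,J\}$, then $\sup\UU_n\asymp J^2/n$.
\end{enumerate}
The upper bounds hold for all $n$. The lower bounds hold whenever the right-hand side is at most $c$.
\end{corollary}

\begin{proof}
Direct summation gives $\rr\asymp J\log J$ and $A\asymp J^2$ in (i), and $\rr\asymp J$ and $A\asymp1$ in (ii). In both cases $a_{J+i,J}^2\asymp A$ for $1\le i\le\max(m_0,s+1)$. Lemma \ref{l:rank} yields Assumption \ref{a:rank} and $\kappa\asymp1$. Now apply Theorems \ref{t:upper} and \ref{t:lower}.
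\end{proof}

For polynomial decay with $\J=\{1,\dots,J\}$ and diagonal $\Psi_\J$, we have $\rr\asymp J\log J$, $\sss\asymp J$, $A\asymp J^2\log J$ and $\tail(\Psi_\J)\asymp B\asymp J^2$. Hence $\UU_n\lesssim J^2(\log J)^3/n$.

\medskip\noindent\textit{Comparison and discussion.} The table sets our bounds beside those of \cite[Section 5.1]{JW}.
\[
\begin{array}{ll|l|l|l}
\text{decay}&\J&\UU_n\text{ in \cite{JW}}&\text{Theorem \ref{t:upper}}&\text{Theorem \ref{t:boot}}\\\hline
\text{polynomial}&\{J\}&J(\log J\log n)^{3/2}/\sqrt n&J^2\log^2J/n&J\log J/\sqrt n\\
\text{polynomial}&\{1,\dots,J\}&J^{5/2}(\log J\log n)^{3/2}/\sqrt n&J^2\log^3J/n&J\log^2J/\sqrt n\\
\text{exponential}&\{J\}&(J\log n)^{3/2}/\sqrt n&J^2/n&J/\sqrt n\\
\text{exponential}&\{1,\dots,J\}&J^3(\log n)^{3/2}/\sqrt n&J^2/n&J/\sqrt n
\end{array}
\]
Up to logarithms, the admissible range of $J$ in the last three rows grows from $n^{1/5}$, $n^{1/3}$ and $n^{1/6}$ to $n^{1/2}$.

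\subsection{Model II: Factor and spiked models}
Let $\J=\{1,\dots,J\}$ and let $\Psi_\J$ be diagonal.

In the pervasive factor model, $\lambda_1\lesssim\lambda_J-\lambda_{J+1}$ and $\sum_{k>J}\lambda_k\lesssim\lambda_1$. Then $\rr\asymp\sss^2\asymp J$ and $\kappa^2\asymp Jd_*$, where $d_*=(\sum_{k>J}\lambda_k)^2/\sum_{k>J}\lambda_k^2$. Assumption \ref{a:rank} holds if $J\ge2s$, and we obtain
\[
\UU_n\lesssim\big(J^{5/2}d_*^{1/2}+J^2d_*\big)/n .
\]

In the spiked model, $\dim\mathcal H=d\ge2J$, $\lambda_k=1$ for $k>J$, and $\lambda_j-1\asymp g\le1$ for $j\le J$. Then $\rr\asymp d/g$, $\sss^2\asymp d/g^2$ and $\kappa^2\asymp dJ$. Assumption \ref{a:rank} holds if $dJ\ge4s$, and we obtain
\[
\UU_n\lesssim d^{5/2}J^{1/2}/(ng^2).
\]

\noindent\textit{Comparison and discussion.} For bounded $d_*$, the first bound is $J^{5/2}/n$, against $n^{-1/2}J^3((\log n)^{3/2}+J^{5/2})$ in \cite{JW}. For fixed $J$ and $g$, the second allows $d=o(n^{2/5})$, against $d=o(n^{1/3})$ there. For Gaussian data, and after centering at the exact mean, \cite{KL} covers almost all of the range $d=o(n)$.

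\section{Proofs}\label{s:proofs}

\subsection{Proofs for Section \ref{s:pert}}

\begin{proof}[Proof of Proposition \ref{p:pert}]
We describe the perturbed subspace as a graph, as in \cite{St}. Let $V$ be an operator with matrix $(a_{kj}v_{kj})$. Its graph is invariant under $\hat\Sigma$ if and only if $V$ solves the Riccati equation, which in our coordinates is
\[
v_{kj}=x_{kj}+\sum_{m\notin\J}c_{kjm}x_{km}v_{mj}+\sum_{l\in\J}c_{kjl}v_{kl}x_{lj}+\sum_{l\in\J,\,m\notin\J}c_{kjl}c_{kjm}v_{kl}x_{lm}v_{mj}.
\]
Comparing terms of equal degree gives a formal solution $V=\sum_{q\ge1}V_q(x)$, with $V_1,V_2$ as above and
\begin{equation}\label{e:Vq}
V_q(x)_{kj}=a_{kj}\sum_{l_1,\dots,l_{q-1}}c_{kjl_1\dots l_{q-1}}\,x_{kl_1}x_{l_1l_2}\cdots x_{l_{q-1}j},\qquad|c_{kjl_1\dots l_{q-1}}|\le4^q\theta_{l_1}\cdots\theta_{l_{q-1}}.
\end{equation}
Indeed, the recursion is majorized by that for the coefficients of the solution of $y=z(1+y)^2$, which are Catalan numbers.

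Put $\rho_l(x)^2=\sum_m\theta_mx_{lm}^2/\rr$. Jensen's inequality gives $\sum_lw_l\rho_l(x)^4\le|x|^4$ and $\sum\theta_l\theta_mx_{lm}^2\le\rr^2|x|^2$. Let $q\ge2$ and insert arrays $x^1,\dots,x^q$ of norm one into the $q$ factors of \eqref{e:Vq}. By Cauchy--Schwarz, the absolute values of the terms in the sum add up to at most $4^q\rr^{q-1}\rho_k(x^1)\rho_j(x^q)$. Also $\sum a_{kj}^2\rho_k(x^1)^2\rho_j(x^q)^2\le A$. Thus, as a multilinear map into the Hilbert--Schmidt operators,
\begin{equation}\label{e:Vnorm}
\|V_q\|\le4^qA^{1/2}\rr^{q-1}.
\end{equation}
For $\rr|x|\le1/8$, all series converge absolutely and $V$ solves the equation.

We next show that the graph is the range of $\hat P_\J$. With $\mathsf D=\sum d_lu_l\otimes u_l$, we have $\|\mathsf D^{-1/2}E\mathsf D^{-1/2}\|_2\le\rr|x|$. Hence $\Sigma-\mathsf D/4\le\Sigma+tE\le\Sigma+\mathsf D/4$ for $0\le t\le1$. If $\mu$ is the midpoint of a gap bounding $\J$, then $d_l\le2|\lambda_l-\mu|$ for all $l$. By the min-max principle, no eigenvalue of $\Sigma+tE$ meets $\mu$, so its spectral projector $P(t)$ for $\J$ is continuous in $t$. The orthogonal projector $P'(t)$ onto the graph of $V(tx)$ is continuous and commutes with $\Sigma+tE$, hence with $P(t)$. So $\tr P(t)P'(t)$ is a continuous integer. It equals $|\J|$, and therefore $P(1)=P'(1)$.

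The formula for the projector onto a graph now gives
\begin{gather*}
\hat P_\J-P_\J=V+V^*+VV^*-V^*V+O(\|V\|_2^3),\\
\|\hat P_\J-P_\J\|_2^2=2\tr\big(V^*V(I+V^*V)^{-1}\big)=2\|V\|_2^2-2\|V^*V\|_2^2+O(\|V\|_2^6).
\end{gather*}
By \eqref{e:Vnorm} and $A\le\rr^2$, the claims follow with $P^{(2)}=V_2+V_2^*+V_1V_1^*-V_1^*V_1$ and
\begin{equation}\label{e:F4}
F_4=2\|V_2\|_2^2+4\langle V_1,V_3\rangle-2\|V_1^*V_1\|_2^2.\qedhere
\end{equation}
\end{proof}

\subsection{Proofs for Section \ref{s:prob}}

Let $e_s$ be the elementary symmetric function of degree $s$. Summing over one index at a time shows that
\begin{equation}\label{e:es}
s!\,e_s(\psi_1^2,\psi_2^2,\dots)\ge\tail(\Psi)^{2s}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:gauss}]
We have $\varphi_\Psi(t)=\prod_a(1-2\ii t\psi_a)^{-1/2}e^{-\ii t\psi_a}$, so \eqref{e:es} gives the decay. Also $|\partial\log\varphi_\Psi(t)/\partial\psi_a|\le2t^2\psi_a$. Interpolate linearly between the ordered eigenvalues of $\Psi$ and $\Psi'$. This preserves regularity with $2M$ in place of $M$. By the Hoffman--Wielandt inequality,
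\[
|\varphi_\Psi(t)-\varphi_{\Psi'}(t)|\lesssim t^2(1+|t|)^{-s/2}\|\Psi-\Psi'\|_2 .
\]
Fourier inversion and the density bound complete the proof.
\end{proof}

\subsubsection{Randomization}
We will often write $\xi_i=\xi_i^{\eps_i}$, where $z_i=(\xi_i^+,\xi_i^-)$ is a pair of independent copies and $\eps_i$ is an independent random sign. Expectation over the signs alone is denoted by $\E_\eps$. The following lemma is a standard use of symmetrization, cf.\ \cite[Chapter 3]{dG}.

\begin{lemma}\label{l:can}
Let $U=\sum_\alpha f_\alpha$, where $\alpha$ runs over distinct sets of size $k\le4$ and $f_\alpha$ is a canonical Hilbert space valued function of $(\xi_i)_{i\in\alpha}$. Put $\Q=\sum\|f_\alpha\|^2$. Then
\[
\E\|U\|^4\lesssim\E\Q^2\le\Big(\sum\|f_\alpha\|_{L^4}^2\Big)^2,\qquad\P(\|U\|>y)\lesssim\frac{(\E\Q)^4}{y^8}+\frac{\Var\Q}{y^4}.
\]
Moreover, $\Var\Q\le\sum_{\alpha\cap\alpha'\ne\emptyset}\E\|f_\alpha\|^2\|f_{\alpha'}\|^2$.
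\end{lemma}

\begin{proof}
Put $\eps_\alpha=\prod_{i\in\alpha}\eps_i$ and $\tilde f_\alpha=2^k\E_\eps[\eps_\alpha f_\alpha]$. Then $\E[\tilde f_\alpha\mid\xi^+]=f_\alpha(\xi^+)$. Exchanging $\xi_i^+$ and $\xi_i^-$ shows that $\sum\tilde f_\alpha$ has the law of $\tilde U=\sum\eps_\alpha\tilde f_\alpha$. Hence $\E\phi(\|U\|)\le\E\phi(\|\tilde U\|)$ for convex increasing $\phi$. Hypercontractivity of Rademacher chaos gives $\E_\eps\|\tilde U\|^{2q}\lesssim(\E_\eps\Q)^q$ for $q=2,4$, which proves the moment bound. For the tail bound take $\phi(u)=(u-y/2)_+$. Use $q=4$ on $\{\E_\eps\Q\le2\E\Q\}$, and $q=2$ on the complement, where $\E_\eps\Q\le2|\E_\eps\Q-\E\Q|$. The last claim follows from independence.
\end{proof}

Put $K=s/20=1000$ and $\gamma=1/200$. In the next three lemmas, $h(\xi_1,\xi_2)$ is a symmetric canonical kernel with $\|h\|_{L^4}\lesssim1$ whose integral operator satisfies $\tail(h)\gtrsim1$. One such kernel is $NH_{12}$, whose eigenvalues are $2Nc_1\psi_a$. Let $\tilde h_{ij}=\E_\eps[\eps_i\eps_jh(\xi_i,\xi_j)]$. For $I\subset\{1,\dots,N\}$ with $m$ elements, define
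\[
\M_I(t)=\sup_{\beta\in\mathbb R^I}\Big|\E_\eps\exp\Big(\frac{\ii t}N\sum_{i<j\in I}\tilde h_{ij}\eps_i\eps_j+\ii\sum_{i\in I}\beta_i\eps_i\Big)\Big|,\qquad
\mu_m(t)=\Big(\frac N{m|t|}\Big)^K+\Big(\frac{|t|}N\Big)^K .
\]
The quantity $\M_I(t)$ is a function of $(z_i)_{i\in I}$. By conditioning, it does not increase when $I$ is enlarged.

Call a statistic $\Phi$ \emph{quadratic on $I$} if, once the variables outside $I$ are fixed, it equals $N^{-1}\sum_{i<j\in I}h(\xi_i,\xi_j)$ plus a sum of functions of one variable. Averaging $e^{\ii t\Phi}$ over the signs in $I$ then gives a number of modulus at most $\M_I(t)$. The next lemma is a high-probability version of the symmetrization estimates in \cite{G79,BG99}.

\begin{lemma}\label{l:weyl}
We have $\P(\M_I(t)>C\mu_m(t))\le\exp(-c\sqrt{m|t|/N})$. In particular, $\E\M_I(t)\lesssim\mu_m(t)$.
\end{lemma}

\begin{proof}
Put $\tau=|t|/N$ and $\Lambda=\min(m\tau,1/\tau)$. As $\M_I\le1$, we may assume that $\Lambda$ is large. Let $k=\lceil\Lambda^{1/10}/\tau\rceil$, so that $k\ge\Lambda$ and $\tau\le2k^{-9/10}$. Choose disjoint $I',I''\subset I$ of size $k$, and let $\mathsf H=(\tilde h_{ij})_{i\in I',j\in I''}$. We claim that with probability at least $c$,
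\begin{enumerate}
\item[(a)] all rows and columns of $\mathsf H$ have squared norm at most $k^{7/4}$;
\item[(b)] the squares of the $s\times s$ minors of $\mathsf H$ add up to at least $ck^{2s}$.
\end{enumerate}
By Markov's inequality, (a) fails with probability $O(k^{-1/2})$. The kernel $\tilde h$ has eigenvalues $\tilde\psi_a$ equal to half of those of $h$. Expanding in eigenfunctions shows that each minor has second moment $(s!)^2e_s(\tilde\psi_1^2,\tilde\psi_2^2,\dots)$, which is at least $c$ by \eqref{e:es}. Its fourth moment is bounded, since each term of a determinant is a product of independent entries. The Paley--Zygmund inequality now gives (b) with probability at least $c$, and the claim follows.

Suppose that (a) and (b) hold. Let $\sigma$ be the difference of two independent sign vectors indexed by $I''$, and let $g$ be a standard Gaussian vector indexed by $I'$. By (a), all coordinates of $\tau\mathsf H\sigma$ and $\tau\mathsf H^\top g$ lie in $[-1,1]$, except with probability $\delta\lesssim k\exp(-ck^{1/20})$. On that interval $|\cos u|\le e^{-u^2/2}$. Cauchy--Schwarz in the signs of $I'$ therefore gives
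\begin{align*}
\M_I(t)^2&\le\E_\sigma\prod_{i\in I'}|\cos(\tau(\mathsf H\sigma)_i)|\le\E_\sigma e^{-\tau^2\|\mathsf H\sigma\|^2/2}+\delta\\
&=\E_g\prod_{j\in I''}\cos^2(\tau(\mathsf H^\top g)_j)+\delta\le\det(1+2\tau^2\mathsf H\mathsf H^\top)^{-1/2}+2\delta .
\end{align*}
By (b) and the Cauchy--Binet formula, the determinant is at least $c(\tau k)^{2s}$. Hence $\M_I(t)\lesssim\Lambda^{-K}\le\mu_m(t)$. Finally, $I$ contains $\lfloor m/2k\rfloor\gtrsim\sqrt{m\tau}$ disjoint pairs $(I',I'')$. These are independent, and one successful pair suffices.
\end{proof}

\begin{lemma}\label{l:weight}
Let $\Phi$ be quadratic on $I$. Let $R$ be a finite sum of integrable functions, each depending on at most eight of the $\xi_i$. Then $|\E Re^{\ii t\Phi}|\lesssim\E|R|\min(1,\mu_m(t))$.
\end{lemma}

\begin{proof}
If $m<9$, then $\mu_m(t)\gtrsim1$ and there is nothing to prove. Otherwise split $I$ into nine nearly equal parts $I_l$, and let $\E_l$ integrate out part $l$. Since $\prod_l(1-\E_l)R=0$, we have $R=\sum_l\E_lR_l$ with $R_l=\prod_{l'<l}(1-\E_{l'})R$. Here $\E|R_l|\le2^8\E|R|$. The function $\E_lR_l$ does not depend on part $l$, and $|\E_le^{\ii t\Phi}|\le\E\M_{I_l}(t)$. Apply Lemma \ref{l:weyl}.
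\end{proof}

The next lemma is a form of the multiplicative inequality of Bentkus and G\"otze \cite{BG97,BG99}.

\begin{lemma}\label{l:mult}
Let $m\ge N^{2\gamma}$. With probability $1-O(N^{-2})$,
\[
\M_I(t)\M_I(t')\lesssim\mu_m(t-t')\qquad\text{whenever }N^{1+\gamma}/m\le|t-t'|\le N .
\]
\end{lemma}

\begin{proof}
Write the product of an expectation at $t$ and the conjugate of one at $t'$ using independent sign vectors $\eps,\eps'$. Condition on $\mathcal A=\{i:\eps_i=\eps_i'\}$ and on the signs outside $\mathcal A$. The quadratic part of the remaining phase has coefficient $t-t'$. Hence
\[
\M_I(t)\M_I(t')\le\Theta(t-t'),\qquad\Theta(u)=\E_{\mathcal A}\M_{\mathcal A}(u),
\]
where $\mathcal A$ is a uniform random subset of $I$. Fix $u$ in the stated range, and note that $\mu_m(u)\ge N^{-K}$. Since $\P(|\mathcal A|<m/4)\le e^{-m/8}$, Lemma \ref{l:weyl} and Markov's inequality give $\Theta(u)\le C\mu_m(u)$, except with probability $O(N^Ke^{-cN^{\gamma/2}})$. The function $\Theta$ has Lipschitz constant at most $N^{-1}\sum|\tilde h_{ij}|$, which is at most $N^3$ with probability $1-O(N^{-2})$. A union bound over a grid of mesh $N^{-K-3}$ finishes the proof.
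\end{proof}

\subsubsection{Proof of Proposition \ref{p:core}}
Both claims are trivial for bounded $N$, since $W$ and $W_\Psi$ are centered with bounded variance. So let $N$ be large.

\medskip\noindent\textit{Step 1: Low frequencies.} We show that, for $|t|\le\sqrt N$,
\begin{equation}\label{e:low}
|\E e^{\ii tW}-\varphi_\Psi(t)|\lesssim N^{-1}t^2(1+|t|)^{-4}+N^{-3/2}|t|^3 .
\end{equation}
This implies the second claim of the proposition, which is trivial for $|t|>\sqrt N$. Write $W^{(k)}=\sum_{|\alpha|=k}W_\alpha$ and $\Phi=\sum H_{ij}+W^{(1)}$.

We use Lindeberg's method for multilinear polynomials, as in \cite{MOO}. To \emph{replace} $\xi_i$, expand every canonical function in an orthonormal basis of the centered functions of $\xi_i$, and substitute independent standard normal variables for the basis elements. This preserves conditional means and covariances given the other variables. It multiplies the fourth moment of a term containing $\xi_i$ by at most $3$. At any stage, at least half of the indices $1,\dots,N$ carry i.i.d.\ variables, either all original or all replaced. Lemma \ref{l:weight} therefore applies to each expectation $\E Re^{\ii t(\cdots)}$ in this step, including the integral forms of Taylor remainders, and bounds it by $C\E|R|(1+|t|)^{-K}$.

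Call $\Gamma=\sum_{|\alpha|\in\{1,3\}}\Gamma_\alpha$ an \emph{odd weight} if the $\Gamma_\alpha$ are canonical and $\|\Gamma_\alpha\|_{L^4}\lesssim N^{-|\alpha|/2}$. We claim that
\begin{equation}\label{e:odd}
|\E\Gamma e^{\ii t\Phi}|\lesssim N^{-1/2}|t|(1+|t|)^{2-K}.
\end{equation}
To see this, write $\Phi=\Phi'+\Phi_i$ and $\Gamma=\Gamma'+\Gamma_i$, where $\Phi_i,\Gamma_i$ collect the terms containing $\xi_i$. By Lemma \ref{l:can}, $\|\Gamma'\|_{L^4}\lesssim1$ and $\|\Phi_i\|_{L^4}+\|\Gamma_i\|_{L^4}\lesssim N^{-1/2}$. The function $u\mapsto\E(\Gamma'+u\Gamma_i)e^{\ii t(\Phi'+u\Phi_i)}$ keeps its value and first two derivatives at $0$ when $\xi_i$ is replaced. Its third derivative on $[0,1]$ is $O(N^{-3/2}t^2(1+|t|)^{1-K})$. So we may replace all variables. Changing the sign of all Gaussian variables then shows that $\E\Gamma\exp(\ii t\sum H_{ij})=0$. Since $\E|\Gamma W^{(1)}|\lesssim N^{-1/2}$, this proves \eqref{e:odd}. The proof also applies if some variables have already been replaced, and if the terms containing one given index are deleted.

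Next we replace the variables one at a time in $\E e^{\ii t\Phi}$, expanding in $\Phi_i$ to third order. The remainder is $O(N^{-2}t^4(1+|t|)^{-K})$. The terms of order at most two are unchanged, and the third-order term vanishes after replacement. It remains to estimate $\E\Phi_i^3e^{\ii t\Phi'}$ before replacement. Since $\|W_{\{i\}}\|_{L^2}\lesssim N^{-1}$, we have $\E|\Phi_i^3-(\sum_jH_{ij})^3|\lesssim N^{-2}$. Also
\[
\Big(\sum_jH_{ij}\Big)^3=\sum_{j,k,l\text{ distinct}}H_{ij}H_{ik}H_{il}+3\sum_{j\ne k}H_{ij}^2H_{ik}+\sum_jH_{ij}^3 .
\]
The last sum is $O(N^{-2})$ in $L^1$. By conditional orthogonality, substituting $\E[H_{ij}^2\mid\xi_i]$ for $H_{ij}^2$ in the middle sum changes it in $L^1$ by at most
\[
C\,\E\Big(\sum_j\E[H_{ij}^4\mid\xi_i]\sum_k\E[H_{ik}^2\mid\xi_i]\Big)^{1/2}\lesssim N^{-2}.
\]
Now integrate out $\xi_i$. By the inequalities of Minkowski and H\"older, what remains is $N^{-3/2}$ times an odd weight. So \eqref{e:odd} gives $|\E\Phi_i^3e^{\ii t\Phi'}|\lesssim N^{-2}(1+|t|)^{3-K}$. The total replacement error is thus within the bound \eqref{e:low}.

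After all replacements, $G=\sum Y_i$ is Gaussian, and with $W_\Psi=\|G\|^2-\tr\Psi$ we have
\[
\Phi=W_\Psi+W^{(1)}-R',\qquad R'=\sum_i(\|Y_i\|^2-\E\|Y_i\|^2).
\]
Expand to first order in $W^{(1)}-R'$, whose second moment is $O(1/N)$. By parity, $\E W^{(1)}e^{\ii tW_\Psi}=0$. Moreover, $\E[R'\mid G]=(\sum c_i^2)W_\Psi$ and $|\E W_\Psi e^{\ii tW_\Psi}|\lesssim\min(|t|,(1+|t|)^{-K})$. This proves \eqref{e:low} for $\Phi$ in place of $W$.

Finally, return to the original variables and put $R=W-\Phi$. Lemma \ref{l:can} gives $\|R\|_{L^4}\lesssim N^{-1/2}$, so
\[
\E e^{\ii tW}=\E(1+\ii tR-t^2R^2/2)e^{\ii t\Phi}+O(N^{-3/2}|t|^3).
\]
Lemma \ref{l:weight} handles $R^2$, and $\sqrt NW^{(3)}$ is an odd weight. The variable $W^{(2)}+W^{(4)}$ is centered and $O(1/N)$ in $L^2$, so its product with $e^{\ii t\Phi}$ has expectation $O(N^{-1}\min(|t|,(1+|t|)^{-K}))$. This proves \eqref{e:low}.

\medskip\noindent\textit{Step 2: Intermediate frequencies.} Put $T_0=N^{1-\gamma}$. Let $W'$ arise from $W$ by deleting any of the $W_\alpha$, together with all terms that meet a given set of at most $N/2$ indices. Then
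\begin{equation}\label{e:mid}
|\E e^{\ii tW'}|\lesssim t^{-K}+N^{-5/4}\qquad(1\le t\le2T_0).
\end{equation}
Indeed, choose a set $I$ of $m=\lfloor\min(N/2,N^{13/12}/t)\rfloor$ remaining nonzero indices. Let $R$ be the sum of the remaining $W_\alpha$ with $|\alpha\cap I|\ge2$. Then $W'-R$ is quadratic on $I$, and $\|tR\|_{L^4}\lesssim tmN^{-3/2}\le N^{-5/12}$. Expand $e^{\ii tR}$ to second order and apply Lemma \ref{l:weight}, noting that $\mu_m(t)\lesssim t^{-K}+N^{-5}$.

\medskip\noindent\textit{Step 3: Smoothing.} From now on, let
\[
m=\lceil N^{7/12}\rceil,\qquad m_1=\lceil N^{2\gamma}\rceil,\qquad I=\{1,\dots,m\},\qquad I_1=\{1,\dots,m_1\},\qquad\omega=N^{5/12+\gamma}.
\]
Let $W^*$ be $W$ without the terms with $|\alpha\cap I|\ge3$. The deleted terms with $|\alpha|=3$ satisfy $\E\Q\lesssim m^3N^{-4}$ and $\Var\Q\lesssim m^5N^{-8}$. Those with $|\alpha|=4$ satisfy $\E\Q^2\lesssim(m^3N^{-5})^2$. Lemma \ref{l:can} yields
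\[
\P(|W-W^*|>1/N)\lesssim1/N,\qquad\|W-W^*\|_{L^2}\lesssim N^{-9/8}.
\]
Since $W_\Psi$ has a bounded density, it suffices to treat $W^*$.

Fix a smooth even characteristic function $v$ supported in $[-1,1]$. Adding $N^{-1}$ times an independent variable with characteristic function $v$, and using the smoothing inequality and Fourier inversion (see \cite[Section 12]{BR}), we get
\[
\UU(W^*,W_\Psi)\lesssim\frac1N+\sup_x\Big|\int_0^\infty e^{-\ii tx}\big(\E e^{\ii tW^*}-\varphi_\Psi(t)\big)v(t/N)\frac{dt}t\Big| .
\]
Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The part of the integral weighted by $\chi(t/T_0)$ is $O(1/N)$. For $t\le N^{1/8}$ this follows from \eqref{e:low} and the bound on $\|W-W^*\|_{L^2}$; for larger $t$ it follows from \eqref{e:mid} and Lemma \ref{l:gauss}. In the other part $\varphi_\Psi$ is negligible. It remains to show that, uniformly in $x$,
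\begin{equation}\label{e:high}
\Big|\E\int a(t)e^{\ii t(W^*-x)}dt\Big|\lesssim\frac1N,\qquad a(t)=\frac{v(t/N)(1-\chi(t/T_0))}t\mathbf 1_{t>0}.
\end{equation}
The function $a$ is supported in $[T_0,N]$, and $|a^{(q)}(t)|\lesssim t^{-1-q}$ for $q\le2$.

\medskip\noindent\textit{Step 4: Location and height of the peaks.} Given $(\xi_i)_{i\notin I}$, the statistic $W^*$ is quadratic on $I$ with the kernel
\[
h(\xi_1,\xi_2)=NH_{12}+N\sum_{\alpha\cap I=\{1,2\}}W_\alpha .
\]
The second term is $O(N^{-1/2})$ in $L^4$. Outside an event of probability $O(N^{-2})$, its conditional $L^4$ norm is so small that $\|h\|_{L^4}\lesssim1$ and $\tail(h)\gtrsim1$. Randomize the variables in $I$, and define $\M_I$ and $\M_{I_1}$ with this kernel. Excluding a further event of probability $O(N^{-2})$, we may use the conclusion of Lemma \ref{l:mult} for both sets. The excluded events contribute $O(N^{-2}\log N)$ to \eqref{e:high}. Fix an outcome of $(\xi_i)_{i\notin I}$ and $(z_i)_{i\in I}$ outside them, so that only the signs are random.

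Let $\mathcal R=\{t\in[T_0,N]:\M_I(t)\ge N^{-2}\}$. Since $\mu_m(u)\le2N^{-5}$ for $\omega\le u\le T_0$, no two points of $\mathcal R$ have their distance in $[\omega,T_0]$. Choose a maximal family of points $t_\nu\in\mathcal R$ with mutual distances above $T_0$. There are $O(N^\gamma)$ of them, and the intervals $[t_\nu-\omega,t_\nu+\omega]$ cover $\mathcal R$.

For $T_0\le|t-t'|\le N$, Lemma \ref{l:mult} gives $\M_{I_1}(t)\M_{I_1}(t')\lesssim(|t-t'|/N)^K$. Taking $t'=0$ shows that $\M_{I_1}(t_\nu)^{1/2}\lesssim t_\nu/N$. Among any $q+1$ of the $t_\nu$, two are within $N/q$ of each other, so the $(q+1)$-th largest of the values $\M_{I_1}(t_\nu)$ is $O(q^{-K/2})$. Therefore
\begin{equation}\label{e:peaks}
\sum_\nu\frac{\M_{I_1}(t_\nu)}{t_\nu}\lesssim\frac1N\sum_\nu\M_{I_1}(t_\nu)^{1/2}\lesssim\frac1N,\qquad\sum_\nu\frac1{t_\nu}\lesssim\frac{N^{2\gamma}}N .
\end{equation}

\noindent\textit{Step 5: Contribution of the peaks.} Split $a$ into the pieces $a(t)\chi((t-t_\nu)/\omega)$, which have disjoint supports, and a remainder. The remainder vanishes on $\mathcal R$, so it contributes $O(N^{-2}\log N)$. Put $\rho(y)=(1+y^2)^{-1}$. Integrating by parts twice shows that
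\[
\int a(t)\chi\Big(\frac{t-t_\nu}\omega\Big)e^{\ii ty}dt=\frac\omega{t_\nu}e^{\ii t_\nu y}k_\nu(\omega y),\qquad|k_\nu|+|k_\nu'|\lesssim\rho .
\]
Let $W^\circ$ be $W^*$ without the terms that meet $I_1$, and put
\[
\mathcal E=\sup_{|k|+|k'|\le\rho}\big|k(\omega(W^*-x))-k(\omega(W^\circ-x))\big| .
\]
In the argument of $k_\nu$, substitute $W^\circ$ for $W^*$. That factor then does not depend on the signs in $I_1$, and averaging $e^{\ii t_\nu W^*}$ over these signs gives at most $\M_{I_1}(t_\nu)$ in modulus. Sum over $\nu$ using \eqref{e:peaks} and take expectations. The left-hand side of \eqref{e:high} is then at most a constant times
\begin{equation}\label{e:final}
\frac{\log N}{N^2}+\frac\omega N\,\E\rho(\omega(W^\circ-x))+\frac{\omega N^{2\gamma}}N\,\E\mathcal E .
\end{equation}
Esseen's concentration inequality and \eqref{e:mid} give
\[
\sup_y\P(|W^\circ-y|\le1/\omega)\lesssim\frac1\omega\int_0^\omega|\E e^{\ii tW^\circ}|\,dt\lesssim\frac1\omega .
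\]
Hence $\E\rho(\omega(W^\circ-x))\lesssim1/\omega$, and the second term of \eqref{e:final} is $O(1/N)$.

For the third term, write $W^*-W^\circ=D_1+D_2$ with $D_1=\sum_{i\in I_1,j\notin I_1}H_{ij}$. By orthogonality, $\|D_2\|_{L^2}\lesssim m_1/N$. Given $(\xi_j)_{j\notin I_1}$, the second moment of $D_1$ is $m_1\|U\|^2$, where $U=\sum_{j\notin I_1}H_{1j}$ is regarded as a square integrable function of $\xi_1$. Lemma \ref{l:can}, with $\E\Q\lesssim N^{-1}$ and $\Var\Q\lesssim N^{-3}$, gives $\P(\|U\|>N^{-7/16})\lesssim N^{-1/2}$. Off that event, the conditional $L^2$ norm of $\omega D_1$ is $O(N^{2\gamma-1/48})=O(N^{-2\gamma})$. Every admissible $k$ is $1$-Lipschitz and satisfies $|k(y+d)-k(y)|\lesssim(|d|+d^2)\rho(y)$. Consequently,
\[
\E\mathcal E\lesssim\frac{\omega m_1}N+N^{-1/2}+N^{-2\gamma}\,\E\rho(\omega(W^\circ-x))\lesssim\frac{N^{-2\gamma}}\omega .
\]
So \eqref{e:final} is $O(1/N)$, which proves \eqref{e:high} and the proposition.\qed

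\subsubsection{Proof of Proposition \ref{p:poly}}
We may assume that $\Delta$ is small.

\medskip\noindent\textit{Truncation.} Let $\mathbf 1_i$ be the indicator of $\{\kappa|x_i|^2\le Mn\}$. Put $x_i'=x_i\mathbf 1_i-\E x_i\mathbf 1_i$, $S'=n^{-1/2}\sum x_i'$ and $\mu=\sqrt n\,\E x_1\mathbf 1_1$. We have $\E|x_1|^2(1-\mathbf 1_1)\lesssim(\kappa/n)^{p/2-1}\lesssim\Delta/\kappa$. It follows that
\[
\P(S\ne S'+\mu)\lesssim\Delta,\qquad|\mu|\lesssim\Delta/\sqrt\kappa,\qquad\E|x_1-x_1'|^2\lesssim\Delta/\kappa .
\]
The covariance $\Psi'$ of $\mathcal Lx_1'$ satisfies $\Psi'\le\Psi$ and $\tr(\Psi-\Psi')\lesssim\Delta$. By type $2$ and the Hoffmann-J{\o}rgensen inequality \cite[Chapters 6 and 9]{LT}, all moments of $|S'|$ are bounded, since its summands are bounded. This proves the tail bound for $|S|$.

When $S=S'+\mu$, we have
\[
T=\|\mathcal LS'\|^2+\Pi(S'),\qquad\Pi(y)=2\langle\mathcal Ly,\mathcal L\mu\rangle+F(y)+D'(y),\qquad\|D'\|\lesssim\Delta .
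\]
The two $L^2$ norms in the hypothesis change by $O(\|F\|\sqrt{\Delta/\kappa})=O(\Delta)$ under truncation. By Lemma \ref{l:gauss}, it is enough to treat the truncated statistic, and we drop the primes on $x_i$, $S$ and $\Psi$. With $b=\lceil n\Delta\rceil\asymp n\Delta$, we now have
\begin{equation}\label{e:trunc}
\kappa|x_1|^2\lesssim n,\qquad\E|x_1|^2\lesssim1,\qquad\kappa^2\,\E(1+|x_1|)^4\lesssim\kappa^2n^{2-p/2}\lesssim b .
\end{equation}

\noindent\textit{Hoeffding decomposition.} Write $\Pi(S)=\sum_{k=0}^4n^{-k/2}\sum_{i_1<\dots<i_k}f_k(x_{i_1},\dots,x_{i_k})$, with $f_0$ constant and the other $f_k$ canonical. We claim that
\begin{equation}\label{e:fk}
|f_k|\lesssim\sqrt{\kappa\Delta}\prod_{i\le k}(1+|x_i|),\qquad|f_4|\lesssim\Delta\prod_{i\le4}(1+|x_i|),\qquad
\|f_k\|_{L^2}\lesssim\begin{cases}\Delta^{1/2},&k\text{ odd},\\\Delta,&k\text{ even}.\end{cases}
\end{equation}
To see this, expand each form and group equal indices. A group of size $q$ gives a factor $n^{-q/2}x_i^{\otimes q}$, which we split into its mean and its centered part.

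The mean vanishes for $q=1$. For $q\ge2$, after summation over $i$, it has size at most $n^{1-q/2}\E|x_1|^q$. By \eqref{e:trunc} this is $O(1)$, and it is $O(\sqrt\Delta/\kappa)$ for $q=3$. The centered part contributes to the kernel a factor of size at most $n^{(1-q)/2}(|x_i|^q+\E|x_1|^q)\lesssim1+|x_i|$. For $q\ge2$ this factor is $O(\sqrt\Delta/\kappa)$ in $L^2$.

This gives the pointwise bounds, and shows that all terms from $D'$ are $O(\Delta)$ in $L^2$. So is the linear term, because $\|\mathcal L\mu\|\lesssim\Delta$ and $\|\Psi\|_2\lesssim1$. Since $\|F\|\sqrt\Delta/\kappa\lesssim\Delta$, the same holds for all terms from $F$, except for bounded multiples of $F(x_1,x_2,x_3)$ and $\E[F(x_1,x_1,x_2)\mid x_2]$. These have odd order and are $O(\Delta^{1/2})$ in $L^2$ by hypothesis. This proves \eqref{e:fk}.

\medskip\noindent\textit{Blocking.} Divide the sample into $N=\lfloor n/b\rfloor\asymp1/\Delta$ blocks $\xi_1,\dots,\xi_N$ of size $b$ and a shorter block $\xi_0$. Let $Y_i$ be the sum of $n^{-1/2}\mathcal Lx_l$ over block $i$. We verify Setting \ref{set} for $W=\|\mathcal LS\|^2-\tr\Psi+\Pi(S)-f_0$.

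By \eqref{e:trunc}, $\E\|\mathcal Lx_1\|^4\lesssim b$. Lemma \ref{l:can} gives
\[
\E H_{ij}^4\lesssim n^{-4}\Big(b^4\|\Psi\|_2^4+b^3\,\E\langle\Psi\mathcal Lx_1,\mathcal Lx_1\rangle^2+b^2\big(\E\|\mathcal Lx_1\|^4\big)^2\Big)\lesssim N^{-4}.
\]
The same bound holds for the off-diagonal part of $\|Y_i\|^2$. Its centered diagonal part is a sum of independent bounded variables with total variance $O(b^2/n^2)$, so its second and fourth moments are $O(N^{-2})$. Thus $\|Y_i\|^2-\E\|Y_i\|^2$ obeys the bounds required for $|\alpha|=1$.

The rest of $W_\alpha$ consists, for each $k\ge|\alpha|$, of the terms $n^{-k/2}f_k$ whose indices meet exactly the blocks in $\alpha$. For these terms, \eqref{e:trunc} and \eqref{e:fk} give
\[
\E\Q\lesssim N^{-k}\|f_k\|_{L^2}^2,\qquad\Var\Q\lesssim\frac{(\kappa\Delta)^2}{n^{2k}}\sum_{q=1}^kb^{2k-q}\Big(\frac b{\kappa^2}\Big)^q\lesssim N^{-2k-2}.
\]
For $k=4$, the second bound in \eqref{e:fk} improves this to $\Var\Q\lesssim N^{-12}$. For $k=1,2,3,4$, the sum of these terms therefore has $L^2$ norm of order at most $N^{-1},N^{-2},N^{-2},N^{-3}$, and $L^4$ norm of order at most $N^{-1},N^{-3/2},N^{-2},N^{-3}$. So Proposition \ref{p:core} applies. Since $|f_0|\lesssim\Delta$, the bound on $\UU$ follows. If $\kappa|x_1|^2\le Mn$ from the outset, nothing is truncated and $W=T-\E T$, which gives the last claim.\qed

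\subsection{Proofs for Section \ref{s:main}}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $\Delta$ be the asserted bound, which we may assume to be small. We apply Proposition \ref{p:poly} in $\BB$ with
\begin{equation}\label{e:choice}
\mathcal L=B^{-1/2}L,\qquad\Psi=\Psi_\J/B,\qquad F=\frac{F_3}{B\sqrt n},\qquad D=\frac{F_4}{Bn}.
\end{equation}
The operator $\Psi$ is regular by Assumption \ref{a:rank}. Proposition \ref{p:pert} gives $\|F\|^2/\kappa+\|D\|\lesssim\kappa\rr^2/n$.

It remains to bound the two $L^2$ norms. The form $F_3/4$ is the symmetrization of
\[
f(x,y,z)=\sum_{k,j}a_{kj}^2x_{kj}\sum_lc_{kjl}y_{kl}z_{lj}.
\]
The covariance of $V_1(x_1)$ has operator norm at most $B$. With \eqref{e:Vnorm}, this shows that $f(x_1,x_2,x_3)$ and $\E[f(x_2,x_1,x_1)\mid x_2]$ have second moments $O(BA\rr^2)$. Next,
\[
\E[f(x_1,x_1,x_2)\mid x_2]=\sum_{k,j}a_{kj}^2\sum_lc_{kjl}\,\E[\eta_k^2\eta_j\eta_l]\,(x_2)_{lj}.
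\]
Its $L^2$ norm is always $O(A\rr)$. If $p\ge3$, Bessel's inequality gives $\sum_l(\E\eta_k^2\eta_j\eta_l)^2\le\E\eta_k^4\eta_j^2\lesssim1$, and the norm is $O(A\sss)$. The term $\E[f(x_1,x_2,x_1)\mid x_2]$ is treated in the same way. After division by $B^2n$, all these second moments are $O(\Delta)$.

Put $\hat T=n\|\hat P_\J-P_\J\|_2^2/B$. The array of $\hat\Sigma-\Sigma$ is $S/\sqrt n$. If $|S|\le\Delta^{-1/20}$, then $\rr|S|/\sqrt n\le\Delta^{9/20}$, and \eqref{e:exp2} gives
\begin{equation}\label{e:rem}
|\hat T-T|\lesssim\kappa\rr^3n^{-3/2}|S|^5\le\Delta^{5/4}.
\end{equation}
Proposition \ref{p:poly} and the density bound of Lemma \ref{l:gauss} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
All laws used below have $|\eta_l|\le\sqrt2$, satisfy \eqref{e:nondeg} with $c_\eta=3/4$, and have diagonal $\Psi_\J$. Hence $\tail(\Psi_\J)\asymp B\asymp A$, and Theorem \ref{t:upper} gives the upper bound. We keep the notation \eqref{e:choice} and put $\Delta=\rr^2/n$.

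\medskip\noindent\textit{Reduction to the mean.} Let $\beta=\E T-\tr\Psi$. Let $\mathsf g$ be a centered Gaussian element of $\BB$ with the covariance of $x_1$. Expanding the forms gives
\[
nB\beta=\beta_0+O(A\rr^2/n),\qquad\beta_0=\E F_3(x_1)+\E F_4(\mathsf g).
\]
We show that it suffices to find a law with $|\beta_0|\gtrsim A\rr^2$. For such a law, $|\beta|\asymp\Delta$ once $n\ge C$.

Fix a smooth compactly supported $\phi$ with $\phi(u)=u$ on $[-1,1]$, and let $\phi_\ell(u)=\ell\phi(u/\ell)$ for $\ell\ge2$. Then $\int t^2|\hat\phi_\ell(t)|dt\lesssim1/\ell$. The last claim of Proposition \ref{p:poly} and Chebyshev's inequality give
\[
\E\phi_\ell(T-\tr\Psi)=\E\phi_\ell(W_\Psi+\beta)+O(\Delta/\ell)=\E\phi_\ell(W_\Psi)+\beta+O(\Delta/\ell).
\]
By \eqref{e:rem} and $\E|S|^{25}\lesssim1$, substituting $\hat T$ for $T$ changes the left-hand side by $O(\ell\Delta^{5/4})$. Since $\int|\phi_\ell'|\lesssim\ell$, we obtain
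\[
|\beta|\lesssim\ell\,\UU_n+\Delta/\ell+\ell\Delta^{5/4}.
\]
Choosing first $\ell$ large and then $\Delta$ small gives $\UU_n\gtrsim\Delta$.

\medskip\noindent\textit{Case 1: $\rr\ge K_1\sss$, with $K_1$ a large constant.} We use dependent coefficients, in the spirit of the counterexample in \cite{JW23}. Choose neighboring indices $j_0\in\J$, $k_0\notin\J$ for which $a_{k_0j_0}^2$ is maximal. For the sets $\J$ considered, $|c_{k_0j_0l}|=\theta_l$ whenever $l\notin\{j_0,k_0\}$. With independent signs $\eps_l$, put
\[
\eta_{j_0}=\eps_{j_0},\qquad\eta_{k_0}=\eps_{k_0},\qquad\eta_l=\eps_l\Big(1+\tfrac12\operatorname{sign}(c_{k_0j_0l})\,\eps_{j_0}\eps_{k_0}\Big)^{1/2}\quad\text{otherwise}.
\]
These variables are centered and orthonormal, and $\E\eta_l^2\eta_m^2\ge3/4$. For two distinct pairs $(k,j)$, $(k',j')$, the product $\eta_k\eta_j\eta_{k'}\eta_{j'}$ contains an odd power of some $\eps_l$ with $l\notin\{j_0,k_0\}$. So $\Psi_\J$ is diagonal. Moreover,
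\[
\E V_2(\mathsf g)_{k_0j_0}=\frac{a_{k_0j_0}}2\sum_{l\ne j_0,k_0}\theta_l,\qquad\text{hence}\qquad\E\|V_2(\mathsf g)\|_2^2\ge\frac A{4K_0}(\rr-2\sss)^2 .
\]
The other contributions to $\beta_0$, see \eqref{e:F4}, are $O(A\rr\sss)$. First, $|\E F_3(x_1)|\lesssim A\rr$. Second, $\E\|V_1(\mathsf g)\|_2^4\lesssim A^2\le K_0A\sss^2$. Third, $\E\langle V_1(\mathsf g),V_3(\mathsf g)\rangle$ is a combination of the moments $\E\mathsf g_{kj}\mathsf g_{kl}\mathsf g_{lm}\mathsf g_{mj}$ with coefficients $O(a_{kj}^2\theta_l\theta_m)$. Each Gaussian pairing contains one of the factors $\E\eta_k^2\eta_j\eta_l$, $\E\eta_k\eta_j\eta_l\eta_m$ or $\E\eta_k\eta_j^2\eta_m$. By Bessel's inequality, one of the sums over $l$ and $m$ is then $O(\sss)$, and the other is $O(\rr)$. Thus $\beta_0\gtrsim A\rr^2$ if $K_1$ is large enough.

\medskip\noindent\textit{Case 2: $\rr<K_1\sss$.} Choose $l$ with $\theta_l$ maximal. Since $\sss^2\le\theta_l\rr$, we have $\rr\le K_1^2\theta_l$. We compare two laws with independent symmetric coefficients. In the first, all $\eta_m$ are signs. The second differs only in that $\eta_l^2$ is uniform on $\{0,2\}$. In both, the entries of $x_1$ on and above the diagonal are uncorrelated, and the only variance that changes is that of $(x_1)_{ll}$, from $0$ to $1$.

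Consequently, $\E F_4(\mathsf g)$ changes only through the monomials $x_{ll}^4$ and $x_{ll}^2x_e^2$ with $e$ off the diagonal. By the formula for $F_3$, the value $\E F_3(x_1)$ changes only through $x_{ll}x_{lm}^2$. The coefficients can be read off from perturbations in which only $x_{ll}$ and $x_e$ are nonzero. The error depends on $x_{ll}$ only if $e=\{l,m\}$ with $m$ on the other side of the partition. In that case, writing $a_m^2$ for the corresponding $a_{kj}^2$,
\[
\|\hat P_\J-P_\J\|_2^2=\frac{2a_m^2x_{lm}^2}{(1+q_mx_{ll})^2}+O(x_{lm}^4),\qquad q_m=\frac{\lambda_l}{\lambda_l-\lambda_m}.
\]
So the two values of $\beta_0$ differ by $\sum_ma_m^2(6q_m^2-4q_m)$. This is at least $2\sum_ma_m^2q_m^2$, because $q_m\notin[0,1]$.

Each $a_{kj}^2$ equals $q(q-1)$ with $q=\max(\lambda_j,\lambda_k)/|\lambda_j-\lambda_k|\in(1,\theta_l]$. Hence an index $m$ with $|\lambda_l-\lambda_m|=d_l$ has $q_m=\theta_l$ and $a_m^2=\max a_{kj}^2\ge A/K_0$. The difference is thus at least $2A\rr^2/(K_0K_1^4)$, and one of the two laws has $|\beta_0|\gtrsim A\rr^2$.
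\end{proof}

\subsection{Bootstrap: Proof of Theorem \ref{t:boot}}
We may assume that $\epsilon=\kappa\rr/\sqrt n$ is small. Let $\mathcal L$ and $\Psi$ be as in \eqref{e:choice}. Let $\tilde x_i$ be the array $(\eta_l\eta_m)$ formed from $X_i$, and put $\tilde S=n^{-1/2}\sum g_i\tilde x_i$. The array of $\tilde\Sigma-\Sigma$ is $(S+\tilde S)/\sqrt n$. Given the sample, $\tilde S$ is Gaussian, and $\mathcal L\tilde S$ has covariance $\tilde\Psi=n^{-1}\sum\mathcal Lx_i\otimes\mathcal Lx_i$. The quantity
\[
\delta=|\tr(\tilde\Psi-\Psi)|+\|\tilde\Psi-\Psi\|_2
\]
satisfies $\E\delta^2\lesssim\E\|\mathcal Lx_1\|_2^4/n\lesssim\kappa^2/n$. Outside an event of probability $O(\kappa^2/n)$, the operator $\tilde\Psi$ is therefore regular, and also $n^{-1}\sum|\tilde x_i|^2\lesssim1$. By type $2$ and the equivalence of Gaussian moments, $|\tilde S|$ then has a bounded conditional fourth moment.

Fix such a sample, and put $\Delta=\epsilon(1+|S|)^2$. If $\Delta$ is small and $|\tilde S|\le\Delta^{-1/20}$, then \eqref{e:exp1} applies to both $\hat\Sigma$ and $\tilde\Sigma$, and gives
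\[
\frac nB\|\tilde P_\J-\hat P_\J\|_2^2=\|\mathcal L\tilde S\|_2^2+D(\tilde S)+O\big(\epsilon^2(|S|+|\tilde S|)^4\big),\qquad
D(y)=\frac{2\langle Ly,P^{(2)}(S+y)-P^{(2)}(S)\rangle}{B\sqrt n}.
\]
Here $\|D\|\lesssim\Delta$, and the remainder is $O(\Delta^{9/5})$. A Gaussian vector has the law of a normalized sum of $n$ independent copies of itself, so Proposition \ref{p:poly} applies conditionally, with $F=0$. By Lemma \ref{l:gauss}, the conditional law of the left-hand side is within $O(\Delta+\delta)$ of the law of $\|G_\Psi\|^2$ in the uniform metric. This also holds, trivially, if $\Delta$ is not small. Finally, $\E(\Delta+\delta)\lesssim\epsilon$, and $\UU_n\lesssim\epsilon^2$ by Theorem \ref{t:upper}.\qed

\begin{thebibliography}{99}
\bibitem{BG97} Bentkus, V., G\"otze, F.: Uniform rates of convergence in the CLT for quadratic forms in multidimensional spaces. Probab. Theory Related Fields 109, 367--416 (1997)
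\bibitem{BG99} Bentkus, V., G\"otze, F.: Optimal bounds in non-Gaussian limit theorems for $U$-statistics. Ann. Probab. 27, 454--521 (1999)
\bibitem{BR} Bhattacharya, R.N., Ranga Rao, R.: Normal Approximation and Asymptotic Expansions. Wiley (1976)
\bibitem{DPR} Dauxois, J., Pousse, A., Romain, Y.: Asymptotic theory for the principal component analysis of a vector random function: some applications to statistical inference. J. Multivariate Anal. 12, 136--154 (1982)
\bibitem{dG} de la Pe\~na, V.H., Gin\'e, E.: Decoupling: From Dependence to Independence. Springer (1999)
\bibitem{G79} G\"otze, F.: Asymptotic expansions for bivariate von Mises functionals. Z. Wahrsch. Verw. Gebiete 50, 333--355 (1979)
\bibitem{G84} G\"otze, F.: Expansions for von Mises functionals. Z. Wahrsch. Verw. Gebiete 65, 599--625 (1984)
\bibitem{GZ} G\"otze, F., Zaitsev, A.Yu.: Explicit rates of approximation in the CLT for quadratic forms. Ann. Probab. 42, 354--397 (2014)
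\bibitem{JW20} Jirak, M., Wahl, M.: Perturbation bounds for eigenspaces under a relative gap condition. Proc. Amer. Math. Soc. 148, 479--494 (2020)
\bibitem{JW} Jirak, M., Wahl, M.: Quantitative limit theorems and bootstrap approximations for empirical spectral projectors. arXiv:2208.12871 (2022)
\bibitem{JW23} Jirak, M., Wahl, M.: Relative perturbation bounds with applications to empirical covariance operators. Adv. Math. 412, 108808 (2023)
\bibitem{KL} Koltchinskii, V., Lounici, K.: Normal approximation and concentration of spectral projectors of sample covariance. Ann. Statist. 45, 121--157 (2017)
\bibitem{LT} Ledoux, M., Talagrand, M.: Probability in Banach Spaces. Springer (1991)
\bibitem{LLSSX} Liu, C., Liu, S.-H., Shao, Q.-M., Shi, H., Xu, J.-Y.: Berry--Esseen bounds for degenerate $U$-statistics. arXiv:2612.30656 (2026)
\bibitem{MOO} Mossel, E., O'Donnell, R., Oleszkiewicz, K.: Noise stability of functions with low influences: invariance and optimality. Ann. of Math. 171, 295--341 (2010)
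\bibitem{NSSU} Naumov, A., Samsonov, S., Spokoiny, V., Ulyanov, V.: Effective-dimension bounds in the central limit theorem for centered Euclidean balls. arXiv:2610.12722 (2026)
\bibitem{NSU} Naumov, A., Spokoiny, V., Ulyanov, V.: Bootstrap confidence sets for spectral projectors of sample covariance. Probab. Theory Related Fields 174, 1091--1132 (2019)
\bibitem{St} Stewart, G.W.: Error and perturbation bounds for subspaces associated with certain eigenvalue problems. SIAM Rev. 15, 727--764 (1973)
\end{thebibliography}

\end{document}
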